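\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Ft}{F_{\mathsf{tree}}}
\newcommand{\la}{\mathtt a}
\newcommand{\lb}{\mathtt b}
\newcommand{\lc}{\mathtt c}
\newcommand{\one}{\mathsf{one}}
\newcommand{\two}{\mathsf{two}}
\newcommand{\un}{\mathsf{un}}
\newcommand{\ov}{\mathsf{over}}

\title{Optimal Disambiguation over Thin Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over thin coalgebras, every parity automaton for an analytic functor is equivalent to an unambiguous one. We determine the cost of this transformation. For an automaton with $n$ states and $d$ priorities, $2^{O(nd\log n)}$ states and $O(nd)$ priorities suffice. These bounds do not depend on the functor, which need not preserve finite sets. For one fixed polynomial functor, the first bound is optimal up to the constant in the exponent for all $2\le d\le n$, and the second is optimal up to a constant factor for $d\ge4$. We give two lower-bound arguments. One shows that on thin trees, disambiguation is at least as costly as determinisation of prefix-agnostic word languages. The other shows that disambiguating B\"uchi word automata requires $2^{\Omega(n\log n)}$ states, which closes the gap between the known bounds $2^{\Omega(n)}$ and $2^{O(n\log n)}$.
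\end{abstract}

\section{Introduction}

\textbf{Background and Motivation}
An automaton is unambiguous if no input has two accepting runs. In quantitative model checking, this property can take the place of determinism~\cite{CK}. Some regular languages of infinite trees have no unambiguous automaton~\cite{CLNW}. The obstacle disappears on \emph{thin} trees, those with countably many infinite branches~\cite{BIS,Skr}. Chernev, C\^irstea, Hansen and Kupke developed thinness for coalgebras of analytic functors~\cite{Thin}. Their main theorem in~\cite{CCHK} states that, for an analytic functor with a finite index set, each parity automaton can be replaced by one that is equivalent and unambiguous on thin coalgebras.

That theorem comes without a size bound. Its proof builds an $\omega$-semigroup with up to $2^{n^2d}$ elements in its sort of finite words, and then determinises a condition defined from this semigroup. The conclusion of~\cite{CCHK} singles out size as a central concern for applications. The cost of disambiguation has been unclear even for infinite words, the simplest thin coalgebras. A B\"uchi automaton with $n$ states has an equivalent unambiguous B\"uchi automaton with $2^{O(n\log n)}$ states~\cite{KW,KJC}. The best earlier lower bounds known to us are of order $2^n$~\cite{Leung,KJC,LP}, and $3^n$ states suffice if $n$ accepting runs are allowed~\cite{LP}.

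\medskip\noindent
\textbf{Contributions}
Let $n$ and $d$ be the numbers of states and of priorities of the given automaton.
\begin{itemize}
\item For every analytic functor, we construct an automaton with $2^{O(nd\log n)}$ states and $O(nd)$ priorities that is equivalent and unambiguous on thin coalgebras. The constants are absolute. The index set may be infinite, so lists and bags of unbounded size are covered.
\item For the functor $\{\la,\lb,\lc\}\times X+X^2$, we prove that $2^{\Omega(nd\log n)}$ states are necessary throughout the range $2\le d\le n$, and that $\Omega(nd)$ priorities are necessary when $d\ge4$. In terms of $n$ alone, the cost is therefore $2^{\Theta(n^2\log n)}$.
\item We prove that the cost of turning a B\"uchi word automaton into an unambiguous one is $2^{\Theta(n\log n)}$. The lower bound holds over three letters, even if the result may use parity acceptance.
\end{itemize}

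Section~\ref{sec:markings} restates the markings of~\cite{Skr,CCHK} in terms of unfoldings. Section~\ref{sec:upper} proves the upper bound, by checking a marking along each branch with a small deterministic automaton. Section~\ref{sec:words} proves the lower bound for words, by following loops of an unambiguous automaton down the decision tree of a sorting algorithm. Section~\ref{sec:trees} shows that a suitable context hides the rest of a thin tree from an unambiguous automaton, and so forces it to behave deterministically. Section~\ref{sec:main} assembles the main result, Theorem~\ref{thm:main}.

An example illustrates the two lower bounds. Suppose that a system of $r$ processes emits events ``$i$ waits for $j$'', and we ask whether the recurring events form a cycle. A B\"uchi automaton with $O(r)$ states can guess the cycle. An unambiguous automaton needs $r^{\Omega(r)}$ states. Suppose next that the system can fork, and that every line of descent must satisfy a given limit property. Guessing where the lines of descent run gives a small automaton on thin executions. An unambiguous automaton, however, is at least as large as a deterministic monitor for a single line.

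\section{Preliminaries}

\subsection{Automata on Infinite Words}
A \emph{parity word automaton} over $\Sigma$ has a finite state set $Q$, transitions $\delta:Q\to\Pow(\Sigma\times Q)$, initial states $Q_I$ and priorities $\Omega:Q\to\omega$. A sequence of states satisfies the \emph{parity condition} if the limit superior of its priorities is even. The \emph{number of priorities} is $|\Omega[Q]|$. A \emph{B\"uchi automaton} has priorities in $\{1,2\}$. A language $L$ is \emph{prefix-agnostic} if $uw\in L\Leftrightarrow w\in L$ for all finite $u$ and infinite $w$.

We use two standard facts about a nonempty finite semigroup $S$ (see~\cite{BPR}). Every element has an idempotent power. There is an idempotent $e$ such that $eSe$ is a group with unit $e$; any idempotent of the minimal ideal will do.

\subsection{Analytic Functors and Thin Coalgebras}
An \emph{analytic functor} has the form $FX=\bigsqcup_{i\in I}X^{U_i}/H_i$, where each $U_i$ is finite and $H_i$ is a group of permutations of $U_i$ acting by precomposition. We place no restriction on the set $I$. Elements of $FX$ are written $(i,[\phi])$ with $\phi:U_i\to X$. If all the groups are trivial, $F$ is \emph{polynomial}.

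Let $\mathsf X=(X,\xi:X\to FX,x_I)$ be a pointed coalgebra. Choose representatives $\xi(x)=(i_x,[\phi_x])$. The \emph{unfolding} of $\mathsf X$ is the following tree $T$, in which each node $\tau$ carries a state $x_\tau$. The root $\varepsilon$ carries $x_I$. Writing $i_\tau=i_{x_\tau}$, the node $\tau$ has a child $\tau u$ carrying $\phi_{x_\tau}(u)$ for each $u\in U_{i_\tau}$. The coalgebra is \emph{thin} if its unfolding from each state has countably many infinite branches. For a map $\lambda$ on $T$, we write $\lambda_\tau$ for the map $u\mapsto\lambda(\tau u)$.

\subsection{F-Automata}
A \emph{parity $F$-automaton} $\A=(Q,\delta,Q_I,\Omega)$ is defined like a word automaton, with $\delta:Q\to\Pow(FQ)$. A \emph{pre-run} on $\mathsf X$ is a pointed $F$-coalgebra $(R,\rho_F,r_I)$, all of whose states are reachable, together with a pointed coalgebra morphism $\rho_X:R\to X$ and a map $\rho_Q:R\to Q$. One requires that $F\rho_Q(\rho_F(r))\in\delta(\rho_Q(r))$ for all $r$, and that $\rho_Q$ satisfies the parity condition along every infinite path. The pre-run is \emph{accepting} if $\rho_Q(r_I)\in Q_I$.

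The automaton \emph{accepts} $\mathsf X$ if there is an accepting pre-run. It is \emph{unambiguous on} $\mathsf X$ if all accepting pre-runs are behaviourally equivalent as pointed coalgebras for $F(-)\times X\times Q$. These are equivalent forms of the definitions in~\cite[Section~3 and Appendix~B]{CCHK}.

\begin{definition}
A \emph{disambiguation} of $\A$ is a parity $F$-automaton that accepts the same thin pointed coalgebras as $\A$ and is unambiguous on every thin pointed coalgebra.
\end{definition}

\section{Labellings and Markings}\label{sec:markings}

In this section and the next, $\A=(Q,\delta,Q_I,\Omega)$ is a parity $F$-automaton with $n\ge2$ states and $d$ priorities, and $T$ is the unfolding of a pointed coalgebra $\mathsf X$. We first replace pre-runs by maps on $T$. Proofs not given in the main text are in the appendix.

\begin{definition}
A \emph{labelling} is a map $\lambda:T\to Q$ that satisfies $(i_\tau,[\lambda_\tau])\in\delta(\lambda(\tau))$ at every node and the parity condition on every infinite branch. It is \emph{accepting} if $\lambda(\varepsilon)\in Q_I$.
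\end{definition}

\begin{lemma}\label{lem:labellings}
The automaton $\A$ accepts $\mathsf X$ if and only if there is an accepting labelling. If there is at most one accepting labelling, then $\A$ is unambiguous on $\mathsf X$. For polynomial $F$, the converse also holds.
\end{lemma}

Put $C=\Pow(Q)$. For $i\in I$, $\phi:U_i\to C$ and $u\in U_i$, define
\begin{align*}
\gamma(i,\phi)&=\{q\mid \text{there is $\psi$ with }(i,[\psi])\in\delta(q)\text{ and }\psi(v)\in\phi(v)\text{ for all }v\},\\
E(i,\phi,u)&=\{(q,\psi(u))\mid (i,[\psi])\in\delta(q)\text{ and }\psi(v)\in\phi(v)\text{ for all }v\ne u\}.
\end{align*}
Then $\gamma(i,\phi)=E(i,\phi,u)^{-1}[\phi(u)]$. So a step from a node to one of its children is described by a letter of
\[
\Gamma=\{(c,E,c')\in C\times\Pow(Q\times Q)\times C\mid c=E^{-1}[c']\},
\]
a finite alphabet that does not depend on $F$.

\begin{definition}
A \emph{chain} is a word over $\Gamma$ of the form $(c_t,E_t,c_{t+1})_{t\in\omega}$. A \emph{thread} starting at time $t$ is a sequence $(q_s)_{s\ge t}$ with $(q_s,q_{s+1})\in E_s$ for all $s\ge t$. It is \emph{accepting} if it satisfies the parity condition. The chain is \emph{exact} if each $c_t$ is precisely the set of states at which an accepting thread starts at time $t$.
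\end{definition}

\begin{definition}\label{def:marking}
A \emph{marking} is a map $\mu:T\to C$ such that:
\begin{enumerate}
\item[(i)] $\mu(\tau)=\gamma(i_\tau,\mu_\tau)$ for every node $\tau$;
\item[(ii)] for every infinite branch $(\tau_t)_{t\in\omega}$ from the root, with $\tau_{t+1}=\tau_tu_t$, the chain with letters $(\mu(\tau_t),E(i_{\tau_t},\mu_{\tau_t},u_t),\mu(\tau_{t+1}))$ is exact.
\end{enumerate}
\end{definition}

These are the markings with the automaton algebra in the sense of~\cite{CCHK}. The next statement is essentially known from~\cite{BIS,Skr,CCHK}. We include a proof because $I$ may now be infinite.

\begin{proposition}[Existence and Uniqueness of Markings]\label{prop:marking}
Let $\mu^*(\tau)$ be the set of states that occur at $\tau$ in labellings of the subtree rooted at $\tau$. Then $\mu^*$ is a marking. If $\mathsf X$ is thin, it is the only marking.
\end{proposition}

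\section{From Markings to Unambiguous Automata}\label{sec:upper}

The disambiguation will guess a marking and test every branch for exactness. To keep the run unique, we make the test deterministic. Ordinary determinisation decides whether \emph{some} thread is accepting, whereas exactness asks for an accepting thread from \emph{every} marked state at every time. We handle all these demands with a single stack of set partitions. As in the constructions of Safra~\cite{Safra} and Piterman~\cite{Piterman}, older sets take precedence over younger ones and determine the higher priorities.

\subsection{The Checker}
Fix a chain $(c_t,E_t,c_{t+1})_{t\in\omega}$. A state is \emph{marked} at time $t$ if it lies in $c_t$. A thread is \emph{marked} if all its states are marked, and \emph{unmarked} if none are. Since $c_t=E_t^{-1}[c_{t+1}]$, each marked state has a marked successor, and all successors of an unmarked state are unmarked. Hence the chain is exact if and only if:
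\begin{itemize}
\item[(N)] no unmarked thread is accepting, and
\item[(P)] at every time, every marked state starts an accepting marked thread.
\end{itemize}
Write $q\to_tq'$ if $(q,q')\in E_t$ and $q\in c_t\Leftrightarrow q'\in c_{t+1}$.

\begin{definition}
Let $W$ be the set of triples $(q,p,f)$, where $q\in Q$, $p\ge\Omega(q)$ is an even priority of $\A$, and $f\in\{0,1,2\}$. The \emph{layered graph} has layers $V_t=\{\top\}\sqcup c_t\sqcup W$. Its edges from $V_t$ to $V_{t+1}$ lead:
\begin{itemize}
\item from $\top$ to every vertex;
\item from $q\in c_t$ to $q'\in c_{t+1}$, if $q\to_tq'$;
\item from $(q,p,f)$ to $(q',p,f')$, if $q\to_tq'$ and either $(f,f')\in\{(0,0),(1,1),(1,2),(2,0)\}$, or $(f,f')=(0,1)$ and $\Omega(q')=p$.
\end{itemize}
\end{definition}

Each layer has at most $N=1+n+3nd$ vertices. The value $f=1$ stores a visit to priority $p$, and the path may report this visit at any later time by taking the value $f=2$.

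\begin{lemma}\label{lem:lifts}
\leavevmode
\begin{enumerate}
\item[(i)] An infinite path in $W$ with $f=2$ infinitely often projects to an accepting thread that is marked or unmarked.
\item[(ii)] Given an accepting thread that is marked or unmarked, and finitely many infinite sets of times, some suffix of the thread is the projection of a path in $W$ that has $f=2$ at infinitely many times from each set.
\end{enumerate}
\end{lemma}

We maintain a list $v_1(t),\dots,v_{|c_t|}(t)$ of the marked states. Fix a linear order on $Q$, and list $c_0$ in that order. To pass to time $t+1$, replace each entry by its least marked successor, keep only the first copy of each entry, and append the missing elements of $c_{t+1}$ in order. Along a path of least marked successors, the position in the list never increases. So every such path eventually equals $(v_l(t))_t$ for a fixed $l$.

\begin{definition}[Stack]
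At time $t$, the stack has a height $h(t)\ge1$. For each $0\le j\le h(t)$ it divides $V_t$ into disjoint \emph{blocks} $B^j_0(t),\dots,B^j_j(t)$, where $B^0_0(t)=V_t$. A \emph{task} of level $j\ge1$ is a pair $(b,S)$, where $0\le b<j$ and $S$ is the name of one of the following \emph{seeds}:
\begin{align*}
\one_l(t)&=\{v_l(t)\},\text{ or $\emptyset$ if $l>|c_t|$} &&(1\le l\le n),\\
\ov_a(t)&=\{(q,p,f)\in W\mid q\in c_t\cap B^{j-1}_a(t)\} &&(0\le a<j),\\
\un(t)&=\{(q,p,f)\in W\mid q\notin c_t\},\\
\two(t)&=\{(q,p,f)\in W\mid f=2\}.
\end{align*}
The tasks of each level are ordered cyclically, and each level keeps a pointer to its current task. At time $t$, the levels $j=1,2,\dots$ are processed in turn.
\begin{itemize}
\item If $t>0$ and $j<h(t-1)$, level $j$ \emph{continues} its task $(b,S)$. Let $Y_j(t)$ consist of the vertices of $B^{j-1}_b(t)$ that have a predecessor in $Y_j(t-1)$.
\item Otherwise, level $j$ advances its pointer and \emph{starts} the next task $(b,S)$. Let $Y_j(t)=S(t)\cap B^{j-1}_b(t)$.
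\end{itemize}
In both cases, put $B^j_j(t)=Y_j(t)$ and $B^j_b(t)=B^{j-1}_b(t)\setminus Y_j(t)$, and copy the other blocks. If $Y_j(t)$ is empty or equals $B^{j-1}_b(t)$, the task \emph{finishes}, we set $h(t)=j$, and processing stops.
\end{definition}

A level that does not finish splits a block into two nonempty parts. Thus the blocks $B^j_a(t)$ with $j<h(t)$ are nonempty, and $h(t)\le N$.

\begin{definition}[Checker]\label{def:checker}
Let $h=h(t)$. There is a \emph{success on $b$} at level $h$ and time $t$ if the task of level $h$ is $(b,\two)$ and $Y_h(t)=B^{h-1}_b(t)$. The success is an \emph{alarm} if $Y_h(t)\subseteq\un(t)$. For $0\le a<j\le h$, the index $a$ is \emph{cleared at level $j$} at time $t$ if one of the following holds:
\begin{enumerate}
\item[(a)] $B^{j-1}_a(t)\not\subseteq c_t$;
\item[(b)] $t>0$, $j\le h(t-1)$, and an edge leads from $B^{j-1}_a(t-1)$ to $V_t\setminus B^{j-1}_a(t)$;
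\item[(c)] $j=h$, there is a success, and $Y_h(t)\subseteq\ov_a(t)$.
\end{enumerate}
Each level $j$ has a counter $\kappa_j\in\{0,\dots,j\}$, initially $0$. At time $t$, for each $j\le h$, the counter is increased by one if $\kappa_j<j$ and $\kappa_j$ is cleared at level $j$. If afterwards $\kappa_h=h$, then level $h$ \emph{completes a round} and $\kappa_h$ is reset to $0$. The priority at time $t$ is
\[
4(N-h)+\begin{cases}3&\text{if there is an alarm},\\2&\text{if there is no alarm and a round is completed},\\1&\text{otherwise}.\end{cases}
\]
\end{definition}

\subsection{Stable Blocks}
Let $k=\liminf_t h(t)$, and choose $t_0$ with $h(t)\ge k$ for all $t\ge t_0$. After $t_0$, the levels below $k$ always continue. Level $k$ finishes infinitely often, and starts a task exactly when it has just finished one. So each task of level $k$ is started and finished infinitely often.

Write $Y=Y_k$, and call $B_a=B^{k-1}_a$, for $a<k$, the \emph{stable blocks}. They are nonempty. From now on, tasks, seeds, successes, alarms and clearing refer to level $k$ and to times after $t_0$. A sequence of sets $D(t)\subseteq V_t$, given from some time on, is \emph{closed} if every successor of a vertex of $D(t)$ lies in $D(t+1)$.

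\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item[(i)] For $t>t_0$, every vertex of $B_a(t)$ has a predecessor in $B_a(t-1)$.
\item[(ii)] Every infinite path eventually stays in one stable block.
\item[(iii)] Suppose that a task $(b,S)$ starts at time $t$, and that an infinite path starts in $S(t)$ and stays in $B_b$. Then the task finishes at some time $t'$ with $Y(t')=B_b(t')$. If $(D(s))_{s\ge t}$ is closed and $S(t)\subseteq D(t)$, then $B_b(s)\subseteq D(s)$ for all $s\ge t'$.
\item[(iv)] If there are infinitely many successes on $b$, then some infinite path in $B_b\cap W$ has $f=2$ infinitely often.
\item[(v)] Every accepting thread that is marked or unmarked has a suffix that is the projection of a path in $B_b\cap W$, for some $b$ with infinitely many successes.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) and (ii) for the blocks $B^j_a$ by induction on $j<k$. For $j=0$, use the vertex $\top$. Let level $j$ split $B^{j-1}_b$. A vertex of $Y_j(t)$ has a predecessor in $Y_j(t-1)$ by definition. Any other vertex of $B^{j-1}_b(t)$ has a predecessor in $B^{j-1}_b(t-1)$ by induction, and this predecessor is outside $Y_j(t-1)$. This gives (i). A path that stays in $B^{j-1}_b$ and meets $Y_j$ stays in $Y_j$ from then on, which gives (ii).

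(iii) The path remains in $Y$ while the task runs, so the task cannot finish with $Y$ empty. Also $Y\subseteq D$ while the task runs. Hence $B_b(t')\subseteq D(t')$, and the inclusion persists by (i).

(iv) Using (i), choose a predecessor in $B_b(t-1)$ for each vertex of $B_b(t)$. Whenever a task $(b,\two)$ continues at time $t$ and the vertex lies in $Y(t)$, choose it in $Y(t-1)$. By K\"onig's lemma, the chosen edges contain an infinite path. At each success on $b$ this path lies in $Y$, so it lay in $\two$ when that task started. It stays in $W$ after its first visit to $\two$.

(v) By Lemma~\ref{lem:lifts}(ii), lift a suffix of the thread to a path that, for every $b<k$, has $f=2$ at infinitely many starting times of the task $(b,\two)$. By (ii) this path eventually stays in some $B_b$. Now apply (iii).
\end{proof}

\begin{lemma}\label{lem:N}
Condition \textup{(N)} holds if and only if there are finitely many alarms.
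\end{lemma}
\begin{proof}
Given an accepting unmarked thread, take the path and the block $B_b$ from Lemma~\ref{lem:blocks}(v). The path lies in $\un$, which is closed. Lemma~\ref{lem:blocks}(iii), for the task $(b,\un)$, shows that eventually $B_b\subseteq\un$. So almost all successes on $b$ are alarms. Conversely, if there are infinitely many alarms, then infinitely many of them concern the same $b$. The path from Lemma~\ref{lem:blocks}(iv) then meets $\un$, and projects to an accepting unmarked thread.
\end{proof}

\begin{lemma}\label{lem:P}
Condition \textup{(P)} holds if and only if every $a<k$ is cleared infinitely often.
\end{lemma}
\begin{proof}
Assume (P), and suppose that clauses (a) and (b) of Definition~\ref{def:checker} clear $a$ only finitely often. From some time on, $B_a$ is then closed and consists of marked states. Consequently $\ov_a$ is closed too. Since $B_a$ is nonempty, (P) provides an accepting marked thread inside it. Take the path and the block $B_b$ that Lemma~\ref{lem:blocks}(v) gives for this thread. Lemma~\ref{lem:blocks}(iii), for the task $(b,\ov_a)$, shows that eventually $B_b\subseteq\ov_a$. Hence clause (c) clears $a$ infinitely often.

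Now assume that (P) fails. Call a marked state at a given time \emph{bad} if it starts no accepting marked thread. For a bad vertex $v$, let $R_v(t)\subseteq c_t$ be its set of descendants at time $t$. These sets are nonempty and closed, and they consist of bad vertices. Choose $v$ minimising $\liminf_t|R_v(t)|$. If $v'$ is a descendant of $v$, the inclusion $R_{v'}(t)\subseteq R_v(t)$ cannot be strict at all times. Equality persists once it holds, so
\begin{equation}\label{eq:minimal}
R_{v'}(t)=R_v(t)\quad\text{for all large }t.
\end{equation}

We claim that $R_v$ eventually equals a stable block. First, for each $j<k$ it eventually lies inside a single block $B^j_a$, by induction on $j$. Indeed, suppose that it has come to lie inside the block split by level $j$. If it later meets $Y_j$ in a vertex $v'$, then $R_{v'}\subseteq Y_j$ from then on, and \eqref{eq:minimal} applies. Otherwise it stays in the other part. So eventually $R_v\subseteq B_a$ for some $a$. Next, the path of least marked successors from $v$ eventually equals $(v_l(t))_t$ for some $l$. Lemma~\ref{lem:blocks}(iii), for the task $(a,\one_l)$ and $D=R_v$, gives $B_a\subseteq R_v$ eventually. This proves the claim.

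Thus (a) and (b) clear $a$ only finitely often. Suppose that (c) clears it infinitely often. Then for some $b$ there are infinitely many successes on $b$ with $B_b\subseteq\ov_a$. The path from Lemma~\ref{lem:blocks}(iv) projects to an accepting marked thread that meets $R_v$. This is impossible, since all vertices of $R_v$ are bad.
\end{proof}

\begin{proposition}\label{prop:checker}
There are a set $K$ of size $2^{O(nd\log n)}$, a transition map $K\times\Gamma\to K$, a priority map $\Omega_K$ on $K$ with at most $3N$ values, and states $s_c\in K$ for $c\in C$, with the following property. A chain is exact if and only if the run on it from $s_{c_0}$ satisfies the parity condition.
\end{proposition}
\begin{proof}
The state at time $t$ records $c_t$, the list, all pointers and counters, the height $h$, the blocks $B^h_0,\dots,B^h_h$ and the priority. The blocks of lower levels are recovered by merging blocks as the pointers indicate. The state at time $0$ depends only on $c_0$. Each later state depends only on the previous state and the letter read. On letters that cannot extend a chain, define the transition arbitrarily.

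A state consists of $O(N)$ entries, each with $N^{O(1)}$ possible values. Since $d\le n$, there are $N^{O(N)}=2^{O(nd\log n)}$ states.

The largest priority seen infinitely often belongs to level $k$. It is even exactly when level $k$ has finitely many alarms and completes infinitely many rounds. The latter means that every $a<k$ is cleared infinitely often. Lemmas~\ref{lem:N} and~\ref{lem:P} finish the proof.
\end{proof}

\subsection{Acceptance and Unambiguity}

\begin{theorem}\label{thm:upper}
For every analytic functor $F$, every parity $F$-automaton with $n\ge2$ states and $d$ priorities has a disambiguation with $2^{O(nd\log n)}$ states and at most $3(1+n+3nd)$ priorities.
\end{theorem}
\begin{proof}
Let $\A'$ have states $C\times K$, initial states $(c,s_c)$ with $c\cap Q_I\ne\emptyset$, and priorities $\Omega'(c,s)=\Omega_K(s)$. For $s\in K$ and $\phi:U_i\to C$, put
\[
\phi^s(u)=\bigl(\phi(u),\ s\cdot(\gamma(i,\phi),E(i,\phi,u),\phi(u))\bigr),
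\qquad
\delta'(c,s)=\{(i,[\phi^s])\mid\gamma(i,\phi)=c\},
\]
where $\cdot$ is the transition map of the checker. For $\sigma\in H_i$, the definitions give $\gamma(i,\phi\sigma)=\gamma(i,\phi)$ and $E(i,\phi\sigma,u)=E(i,\phi,\sigma u)$. Hence $\phi^s\sigma=(\phi\sigma)^s$. So every representative of a transition from $(c,s)$ has the form $\phi^s$ with $\gamma(i,\phi)=c$.

It follows that an accepting labelling for $\A'$ is determined by its first component $\mu$. The transitions enforce condition (i) of Definition~\ref{def:marking}, and the second component is the run of the checker along each branch. By Proposition~\ref{prop:checker}, the parity condition is equivalent to condition (ii). Thus accepting labellings correspond bijectively to markings $\mu$ with $\mu(\varepsilon)\cap Q_I\neq\emptyset$. On a thin coalgebra, Proposition~\ref{prop:marking} shows that there is one such marking if $\A$ accepts, and none otherwise. Apply Lemma~\ref{lem:labellings}.
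\end{proof}

\section{From Sorting to a Lower Bound for Words}\label{sec:words}

We use a variant of the language with which Michel bounded the cost of complementation~\cite{Michel,Loeding}. An unambiguous automaton need not certify that a word is rejected, so a different argument is required. We construct many accepted words such that each relevant state can idle on all but a few of them. Unless the automaton is large, two of these words can then be interleaved to produce two accepting runs.

\subsection{The Cycle Language}

\begin{definition}
For $r\ge2$, the B\"uchi automaton $\B_r$ over $\{\la,\lb,\lc\}$ has states $\mathbb Z_r\sqcup\{*\}$. The states in $\mathbb Z_r$ are initial and have priority $1$, while $*$ has priority $2$. For $x\in\mathbb Z_r$, the transitions are
\[
x\xrightarrow{\la}x+1,\qquad x\xrightarrow{\lb,\lc}x,\qquad 0\xrightarrow{\lb}*,\qquad *\xrightarrow{\la}*,\qquad *\xrightarrow{\lc}0.
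\]
For distinct $0\le i,j<r$, the \emph{code} of the edge $(i,j)$ is $\langle i,j\rangle=\la^{r-i}\,\lb\,\la^{r+i-j}\,\lc\,\la^{j}$.
\end{definition}

On $\langle i,j\rangle$, every $x\in\mathbb Z_r$ has a loop avoiding $*$. The only other path from $\mathbb Z_r$ leads from $i$ through $*$ to $j$. Hence $\B_r$ accepts an infinite product of codes exactly when the edges occurring infinitely often contain a directed cycle.

\begin{theorem}\label{thm:words}
If an unambiguous parity word automaton with $m$ states and $\ell$ priorities is equivalent to $\B_r$, then $m\ell\ge(r!/2^{r+1})^{1/3}$.
\end{theorem}

Fix such an automaton $\U$. For the rest of the section, \emph{word} means a product of codes. A state is \emph{useful} if it occurs at the beginning of a code in an accepting run on some word. For useful $p,q$ and a nonempty finite word $u$, write $p\xrightarrow{u:k}q$ if there is a path from $p$ to $q$ on $u$ whose largest priority is $k$. We omit $k$ when it is irrelevant. Completing paths to accepting runs gives two facts about useful states.
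\begin{itemize}
\item[(U1)] There is at most one path from $p$ to $q$ on $u$.
\item[(U2)] If $p\xrightarrow{u:k}p$ and the edges in $u$ form an acyclic graph, then $k$ is odd.
\end{itemize}
Let $M_u=\{(p,k,q)\mid p\xrightarrow{u:k}q\}$. On a path between useful states, the states between consecutive codes are useful. So $M_{uv}$ is determined by $M_u$ and $M_v$, and these sets form a finite semigroup. Call $u$ \emph{idempotent} if $M_{uu}=M_u$, and let $u^\#$ denote an idempotent power of $u$. Define
\[
\Lambda(u)=\{(p,k)\mid k\text{ is a priority of $\U$, and }p\xrightarrow{u:k'}p\text{ for some }k'\le k\}.
\]
For the empty word, let $\Lambda$ consist of all $m\ell$ pairs of a state and a priority. The next lemma adds priorities to a familiar kind of argument about fixed points of unambiguous relations (cf.~\cite{BPR}).

\begin{lemma}\label{lem:nested}
If $e$ is idempotent, then $\Lambda(eve)\subseteq\Lambda(e)$ for every finite word $v$.
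\end{lemma}
\begin{proof}
Let $(p,k)\in\Lambda(eve)$, and split its loop as $p\xrightarrow{e:k_1}p_1\xrightarrow{v}p_2\xrightarrow{e}p$, with $k_1\le k$. Idempotence gives paths
\[
p_2\xrightarrow{e}p\xrightarrow{ee:k_1}p_1
\qquad\text{and}\qquad
p_2\xrightarrow{ee}p\xrightarrow{e}p_1.
\]
By (U1) they coincide. Their middle third is therefore a loop at $p$ on $e$, with priorities at most $k_1$.
\end{proof}

\subsection{Loops along a Decision Tree}
Sort $\{0,\dots,r-1\}$ by binary insertion. While $s\ge2$ places remain possible for the element being inserted, one comparison leaves $\lfloor s/2\rfloor$ or $\lceil s/2\rceil$ places. Both outcomes are consistent with the earlier ones. Whatever the outcomes, inserting the $l$-th element takes at least $\lfloor\log_2l\rfloor$ comparisons. So the decision tree is complete to depth
\[
D=\sum_{l=1}^r\lfloor\log_2l\rfloor\ \ge\ \log_2(r!)-r.
\]
For a binary string $\nu$ with $1\le|\nu|\le D$, let $\pi_\nu$ be the code $\langle i,j\rangle$, where the last outcome on the way to $\nu$ is ``$i$ precedes $j$''. Sibling nodes carry opposite edges, and the edges along any path from the root form an acyclic graph.

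Let $e_\varepsilon$ be the empty word, and put $e_{\nu x}=(e_\nu\,\pi_{\nu x}\,e_\nu)^\#$ for $x\in\{0,1\}$. By Lemma~\ref{lem:nested}, $\Lambda(e_{\nu x})\subseteq\Lambda(e_\nu)$. For $1\le j\le|\nu|$, let $\nu^j$ be the sibling of the prefix of $\nu$ of length $j$.

\begin{lemma}\label{lem:leaf}
There is $\sigma\in\{0,1\}^D$ such that every $y\in\Lambda(e_\sigma)$ is missing from at most $\log_2(m\ell)$ of the sets $\Lambda(e_{\sigma^1}),\dots,\Lambda(e_{\sigma^D})$.
\end{lemma}
\begin{proof}
Let $w(y,\nu)$ be the number of $j\le|\nu|$ with $y\notin\Lambda(e_{\nu^j})$, and set
\[
\Phi(\nu)=\sum_{y\in\Lambda(e_\nu)}2^{w(y,\nu)}.
\]
Consider the contribution of $y\in\Lambda(e_\nu)$ to $\Phi(\nu0)+\Phi(\nu1)$. It is $2\cdot2^{w(y,\nu)}$ if $y$ survives in both children, $2^{w(y,\nu)+1}$ if it survives in one, and $0$ otherwise. No other pair contributes. Hence some child has potential at most $\Phi(\nu)$. Descending in this way, we reach $\sigma$ with $\Phi(\sigma)\le\Phi(\varepsilon)=m\ell$.
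\end{proof}

It remains to count pairwise conflicts between accepting runs. The idea of such a count goes back to the study of unambiguous communication protocols~\cite{Yan}.

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Take $\sigma$ from Lemma~\ref{lem:leaf}. Put $e=e_\sigma$, $g_j=e_{\sigma^j}$ and $f_j=(e\,g_j\,e)^\#$, for $1\le j\le D$. For $y\in\Lambda(e)$, let $J(y)=\{j\mid y\notin\Lambda(g_j)\}$. Then $|J(y)|\le\log_2(m\ell)$. Composing loops on $e$ and $g_j$, and applying (U2) to each, we obtain:
\begin{equation}\label{eq:idle}
\text{if }(p,k)\in\Lambda(e)\text{ and }j\notin J(p,k),\text{ then }p\xrightarrow{f_j:k'}p\text{ for some odd }k'\le k.
\end{equation}

The word $f_j$ contains two opposite edges, so $\U$ has an accepting run on $e^{m+1}f_j^\omega$. In this run, some state $p_j$ occurs after two different copies of $e$ in the prefix. Some state $q_j$ occurs after infinitely many copies of $f_j$. Let $k_j$ be the largest priority seen infinitely often; it is even. Since $e$ and $f_j$ are idempotent and $M_{ef_j}=M_{f_j}$, we have
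\[
\iota_j\xrightarrow{e}p_j\xrightarrow{e}p_j\xrightarrow{f_j}q_j\xrightarrow{f_j:k_j}q_j
\]
for some initial state $\iota_j$. Let $k_{\max}$ be the largest priority of $\U$, and put $x_j=(p_j,k_{\max})$ and $y_j=(q_j,k_j)$. Then $x_j\in\Lambda(e)$. Also $y_j\in\Lambda(f_j)\subseteq\Lambda(e)$, by Lemma~\ref{lem:nested}.

We claim that for all $i\ne j$,
\begin{equation}\label{eq:conflict}
j\in J(y_i)\quad\text{or}\quad i\in J(x_j)\quad\text{or}\quad i\in J(y_j).
\end{equation}
Otherwise \eqref{eq:idle} yields the following runs on $e(f_if_j)^\omega$:
\begin{align*}
&\iota_i\xrightarrow{e}p_i\xrightarrow{f_i}q_i\xrightarrow{f_j}q_i\xrightarrow{f_i:k_i}q_i\xrightarrow{f_j}q_i\xrightarrow{f_i:k_i}\cdots,\\
&\iota_j\xrightarrow{e}p_j\xrightarrow{f_i}p_j\xrightarrow{f_j}q_j\xrightarrow{f_i}q_j\xrightarrow{f_j:k_j}q_j\xrightarrow{f_i}\cdots.
\end{align*}
Their largest recurring priorities are $k_i$ and $k_j$, so both are accepting. They must coincide, whence $q_i=q_j$. This state has a loop on $f_j$ with even largest priority $k_j$. By \eqref{eq:idle} for $y_i$, it also has one with odd largest priority. This contradicts (U1).

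Each alternative in \eqref{eq:conflict} holds for at most $D\log_2(m\ell)$ ordered pairs. Therefore $D(D-1)\le3D\log_2(m\ell)$, and so $m\ell\ge2^{(D-1)/3}\ge(r!/2^{r+1})^{1/3}$.
\end{proof}

\section{From Unambiguous to Deterministic Automata}\label{sec:trees}

To obtain the factor $d$ in the exponent, we use branching. Let $\Sigma=\{\la,\lb,\lc\}$ and $\Ft X=\Sigma\times X+X^2$. In this section a \emph{tree} has unary nodes labelled by letters, unlabelled binary nodes, and no leaves. Trees are pointed $\Ft$-coalgebras. The \emph{side trees} of a path are the subtrees hanging off it.

Languages defined by a condition on all branches have long been used to compare tree automata with deterministic word automata~\cite{KSV}. On thin trees, a nondeterministic automaton can avoid determinisation by guessing a decomposition into paths, called a skeleton~\cite{BIS}. We show that an unambiguous automaton cannot avoid it.

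\subsection{The Skeleton Automaton}
Let $\W=(Q,\delta,Q_I,\Omega)$ be a word automaton over $\Sigma$ with priorities in $\{1,\dots,2k+1\}$, whose language $L$ is nonempty and prefix-agnostic. An infinite branch is \emph{good} if its sequence of letters is finite or belongs to $L$.

\begin{definition}
The $\Ft$-automaton $\W^\Delta$ has states $(q,\mathsf{read})$, $(q,\mathsf{skip})$ and $(q,\mathsf{new})$ for $q\in Q$, with priorities $\Omega(q)$, $0$ and $2k+1$ respectively. Its initial states are $Q_I\times\{\mathsf{new}\}$. A state with first component $q$ has the unary transitions $(a,(q',\mathsf{read}))$, for $(a,q')\in\delta(q)$. Its binary transitions send $(q,\mathsf{skip})$ to either child and an initial state to the other.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Every tree accepted by $\W^\Delta$ is thin, and all its branches are good. A tree is accepted if and only if it has a good branch all of whose side trees are accepted.
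\end{lemma}

A \emph{context} is a tree with one hole, not at the root, such that $\W^\Delta$ accepts all side trees of the path to the hole. It is \emph{blank} if that path carries no letters. Juxtaposition denotes substitution into the hole, and a letter is regarded as a context. By Lemma~\ref{lem:skeleton}, $\alpha t$ is accepted whenever $\alpha$ is a context and $t$ is accepted, and $\alpha^\omega$ is accepted whenever $\alpha$ is blank. Words of $L$ are accepted trees, so blank contexts exist.

\subsection{A Synchronising Context}
Let $\U$ be a disambiguation of $\W^\Delta$. For a tree $t$, let $z(t)$ be the set of states of $\U$ that occur at the root in labellings of $t$. For a context $\alpha$, let $M_\alpha$ be the set of triples $(p,x,p')$ for which $\alpha$ has a labelling with $p$ at the root, $p'$ at the hole, and largest priority $x$ on the path between them. No transition is required at the hole. Cutting and gluing labellings gives the following.
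\begin{itemize}
\item $M_{\alpha\beta}$ is determined by $M_\alpha$ and $M_\beta$.
\item $p\in z(\alpha t)$ if and only if $(p,x,p')\in M_\alpha$ for some $x$ and some $p'\in z(t)$.
\item $p_0\in z(\alpha_1\alpha_2\cdots)$ if and only if there are triples $(p_{s-1},x_s,p_s)\in M_{\alpha_s}$, for $s\ge1$, with $\limsup_sx_s$ even.
\end{itemize}
The next lemma exploits the fact that an automaton cannot tell a branch from its side trees. It is close in spirit to the result of~\cite{BS} that skeletons cannot be chosen definably.

\begin{lemma}\label{lem:sync}
There are a blank context $\zeta$ and an accepted tree $t_0$ such that $z(\zeta t)=z(t_0)$ for every accepted tree $t$.
\end{lemma}
\begin{proof}
The sets $M_\alpha$, for blank $\alpha$, form a finite semigroup $S$. Choose a blank $\eta$ such that $M_\eta SM_\eta$ is a group with unit $M_\eta$. Put $t_0=\eta^\omega$, so that $\eta t_0=t_0$.

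Let $\alpha$ be blank and $\beta=\eta\alpha\eta$. Then $M_{\beta^s}=M_\eta$ for some $s\ge1$, so $z(\beta^\omega)=z(t_0)$. Consequently
\[
z(\eta\alpha t_0)=z(\beta t_0)=z(\beta\beta^\omega)=z(t_0).
\]
Write $(t,t')$ for a binary node with subtrees $t$ and $t'$, and $\square$ for the hole. Let $\zeta=\eta\,(\square,t_0)$. If $t$ is accepted, then $\alpha=(t,\square)$ is a blank context, and $\zeta t=\eta\,(t,t_0)=\eta\alpha t_0$.
\end{proof}

\begin{theorem}\label{thm:det}
If $\W^\Delta$ has a disambiguation with $m$ states and $\ell$ priorities, then $L$ is accepted by a complete deterministic parity automaton, with priorities on transitions, that has at most $m$ states and at most $\ell$ priorities.
\end{theorem}
\begin{proof}
Take $\zeta$ and $t_0$ from Lemma~\ref{lem:sync}, and let $Z=z(t_0)$. By Lemma~\ref{lem:labellings}, each accepted tree has exactly one accepting labelling for $\U$. In particular, $Z$ contains exactly one initial state $p_0$. Define an automaton on $Z$ with an $a$-transition of priority $x$ from $p$ to $p'$ whenever $(p,x,p')\in M_{\zeta a}$. Let $\mathcal D$ be its part reachable from $p_0$.

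Every $p\in Z$ has an $a$-transition, because $Z=z(\zeta at_0)$. Two different transition sequences from $p_0$ on $a_1\cdots a_s$ would give two accepting labellings of $\zeta a_1\cdots\zeta a_st_0$. So $\mathcal D$ is complete and deterministic.

For $w=a_1a_2\cdots$, let $t_w=\zeta a_1\zeta a_2\cdots$. This tree is thin, and by Lemma~\ref{lem:skeleton} it is accepted exactly when $w\in L$. An accepting run of $\mathcal D$ on $w$ yields an accepting labelling of $t_w$, so $w\in L$. Conversely, let $w\in L$. For every suffix $w'$ of $w$, the tree $t_{w'}$ has the form $\zeta t$ with $t$ accepted, so $z(t_{w'})=Z$. The accepting labelling of $t_w$ therefore has a state of $Z$ at the root of each factor $\zeta a_s$. These states form an accepting run of $\mathcal D$ on $w$.
\end{proof}

\subsection{The Cost of Determinisation}
Lower bounds for determinising parity automata are known~\cite{SV}. We need a version with a prefix-agnostic language, a fixed alphabet, and priorities on the states of the given automaton. The proof, in the appendix, uses the standard argument with disjoint strongly connected components~\cite{Loeding,CCF}.

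\begin{proposition}\label{prop:hard}
For $r\ge2$ and $k\ge1$, there is a word automaton $\W_{r,k}$ over $\Sigma$ with $r+2k+2$ states, priorities in $\{1,\dots,2k+1\}$, and a nonempty prefix-agnostic language, with the following property. Every equivalent complete deterministic parity automaton with priorities on transitions has at least $(r!)^k$ states and at least $2rk+1$ priorities.
\end{proposition}

\section{Combining the Bounds}\label{sec:main}

The construction of Section~\ref{sec:upper} is matched by Section~\ref{sec:words} when there are few priorities, and by Section~\ref{sec:trees} otherwise.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2,n_0>0$ such that the following hold for all $n\ge n_0$ and $2\le d\le n$.
\begin{enumerate}
\item[(i)] For every analytic functor $F$, every parity $F$-automaton with at most $n$ states and $d$ priorities has a disambiguation with at most $2^{c_2nd\log n}$ states and $c_2nd$ priorities.
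\item[(ii)] There is a parity $\Ft$-automaton with at most $n$ states and $d$ priorities whose disambiguations all have at least $2^{c_1nd\log n}$ states. If $d\ge4$, they also all have at least $c_1nd$ priorities.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:upper}. For (ii), first let $d\le3$. Regard $\B_{n-1}$ as an $\Ft$-automaton without binary transitions. Words are thin trees. So deleting the binary transitions from a disambiguation leaves an unambiguous word automaton equivalent to $\B_{n-1}$. If it has $m$ states, then it has at most $m$ priorities, and Theorem~\ref{thm:words} gives $m\ge((n-1)!/2^n)^{1/6}$.

Now let $d\ge4$ and $n\ge24$. Put
\[
r=\lfloor n/6\rfloor,\qquad k=\min\{\lfloor(d-2)/2\rfloor,\lfloor n/24\rfloor\}.
\]
Then $k\ge1$ and $k\ge d/48$. The automaton $\W_{r,k}^\Delta$ has $3(r+2k+2)\le n$ states and at most $2k+2\le d$ priorities. By Theorem~\ref{thm:det} and Proposition~\ref{prop:hard}, each disambiguation has at least $(r!)^k=2^{\Omega(nd\log n)}$ states and at least $2rk+1=\Omega(nd)$ priorities.
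\end{proof}

\begin{corollary}
Translating B\"uchi word automata with $n$ states into unambiguous B\"uchi automata takes $2^{\Theta(n\log n)}$ states in the worst case, over any fixed alphabet with at least three letters.
\end{corollary}
\begin{proof}
The upper bound is due to K\"ahler and Wilke~\cite{KW}. By Theorem~\ref{thm:words}, an unambiguous B\"uchi automaton equivalent to $\B_{n-1}$ has at least $\frac12((n-1)!/2^n)^{1/3}$ states.
\end{proof}

\section{Conclusion}

We have shown that disambiguation over thin coalgebras costs $2^{\Theta(nd\log n)}$ states (Theorem~\ref{thm:main}). The worst case already occurs for ordered trees of degree two, so larger arities and symmetries add nothing to it. On thin trees, nondeterministic automata need only boundedly many priorities~\cite{BIS}. Theorem~\ref{thm:main} shows that this collapse cannot be combined with unambiguity.

Some finer questions remain. We have not determined the constants in the exponents. For B\"uchi word automata, our lower bound is $n^{(1/3-o(1))n}$, while the known constructions give $n^{(1+o(1))n}$. The factor $d$ in our lower bound relies on branching, and we do not claim it for words. Our lower bound on the number of priorities does not cover $d\le3$.

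\appendix
\section*{Appendix}

\section{Detailed Proofs from Section~\ref{sec:markings}}

\begin{proof}[Proof of Lemma~\ref{lem:labellings}]
An accepting labelling $\lambda$ turns $T$ into an accepting pre-run $T^\lambda$, with $\rho_F(\tau)=(i_\tau,[u\mapsto\tau u])$, $\rho_X(\tau)=x_\tau$ and $\rho_Q=\lambda$.

Conversely, let $R$ be an accepting pre-run. We define $g:T\to R$ with $\rho_X(g(\tau))=x_\tau$ by induction, starting from $g(\varepsilon)=r_I$. Since $\rho_X$ is a morphism, $\rho_F(g(\tau))=(i_\tau,[\chi])$ for some $\chi$ with $[\rho_X\chi]=[\phi_{x_\tau}]$. After precomposing $\chi$ with an element of $H_{i_\tau}$, we may assume that $\rho_X\chi=\phi_{x_\tau}$. Put $g(\tau u)=\chi(u)$. Then $\lambda=\rho_Qg$ is an accepting labelling, and $g:T^\lambda\to R$ is a morphism of pointed $(F(-)\times X\times Q)$-coalgebras.

So every accepting pre-run is behaviourally equivalent to some $T^\lambda$. This proves the first two claims. If $F$ is polynomial, morphisms preserve the successor at each position, as well as the $Q$-component. By induction on depth, behavioural equivalence of $T^\lambda$ and $T^{\lambda'}$ then forces $\lambda=\lambda'$.
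\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
The parity condition ignores finite prefixes. So a labelling of the subtree at $\tau$ amounts to a transition at $\tau$ together with matching labellings of the subtrees at its children. This gives condition (i) for $\mu^*$.

For (ii), fix an infinite branch $(\tau_t)_t$. A labelling of the subtree at $\tau_t$ gives each node a state from its $\mu^*$-value, so along the branch it is an accepting thread. Conversely, take an accepting thread starting at time $t$. For each $s\ge t$, label the children of $\tau_s$ by a map $\psi$ witnessing the corresponding step of the thread. Each child off the branch receives a state from its $\mu^*$-value, so the labelling can be completed below it. Every infinite branch either is the given one or enters one of these completions. Hence the result is a labelling.

Now let $\mu$ be any marking, and let $\Delta=\{\tau\mid\mu(\tau)\ne\mu^*(\tau)\}$. Suppose that $\tau\in\Delta$. By (i), every node of $\Delta$ has a child in $\Delta$, so $\Delta$ contains an infinite path from $\tau$. If $\mu$ and $\mu^*$ agreed on all children hanging off this path, they would induce the same relations $E$ along it. Exactness would then give $\mu(\tau)=\mu^*(\tau)$. So some child off the path lies in $\Delta$, as does its sibling on the path. Thus every node of $\Delta$ has two incomparable descendants in $\Delta$. If $\Delta$ is nonempty, then $T$ has uncountably many infinite branches.
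\end{proof}

\section{Detailed Proofs from Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:lifts}]
(i) The component $p$ is constant along the path and bounds all priorities on it. Between two occurrences of $f=2$, the path moves from $f=0$ to $f=1$, and so visits priority $p$. The relations $\to_t$ preserve whether a state is marked.

(ii) Let $p$ be the largest priority that the thread visits infinitely often. Start with $f=0$ after the last larger priority. Move to $f=1$ at the next visit to $p$. Stay there, move to $f=2$ at a later time belonging to the first set, and return to $f=0$. Repeat this forever, serving the sets in rotation.
\end{proof}

\section{Detailed Proofs from Section~\ref{sec:trees}}

\begin{proof}[Proof of Lemma~\ref{lem:skeleton}]
Consider an accepting labelling. The priority $2k+1$ is odd and maximal, so each branch has a last node with a $\mathsf{new}$ state. From there it follows the $\mathsf{skip}$ child at each binary node. Hence this node determines the branch, and there are only countably many branches. Below this node, the branch simulates a run of $\W$ from an initial state. If the branch has infinitely many letters, this run is accepting, since all $\mathsf{read}$ priorities exceed $0$. As $L$ is prefix-agnostic, the branch is good. For the branch that follows the $\mathsf{skip}$ children from the root, every side tree starts in an initial state and so is accepted.

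Conversely, take a good branch with accepted side trees. If its word is infinite, choose an accepting run of $\W$ on it. If its word is finite, it is a prefix of a word in $L$, so $\W$ has a path on it from an initial state. Label the branch accordingly, using $\mathsf{skip}$ after each binary node. In the finite case the priorities on the branch are eventually $0$. Adding accepting labellings of the side trees gives an accepting labelling.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
The states of $\W_{r,k}$ are the elements of $\mathbb Z_r$, states $s_1,\dots,s_{2k+1}$, and an initial state $\mathsf{wait}$. The state $s_p$ has priority $p$, and all others have priority $1$. On every letter, $\mathsf{wait}$ can move to every state. The other transitions are
\[
x\xrightarrow{\la}x+1,\qquad x\xrightarrow{\lb,\lc}x\ \ (x\ne0),\qquad 0\xrightarrow{\lb}s_1,\qquad s_p\xrightarrow{\lb}s_{p+1}\ \ (p\le2k),\qquad s_p\xrightarrow{\lc}0.
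\]
A word is accepted exactly when some suffix labels an infinite path satisfying the parity condition. So the language is prefix-agnostic.

For $0\le i<r$ and $1\le p\le2k+1$, define the code $[i,p]=\la^{r-i}\lb^p\lc\,\la^i$. No state $s_{p'}$ can read a code. Each $x\in\mathbb Z_r$ has exactly one path on $[i,p]$. This path returns to $x$, and its largest priority is $p$ if $x=i$ and $1$ otherwise. Call a nonempty set $A$ of codes \emph{winning} if, for some $i$, the largest $p$ with $[i,p]\in A$ exists and is even. A product of codes is accepted exactly when the set of codes occurring infinitely often is winning. In particular, the language is nonempty.

Regard an equivalent deterministic automaton as reading codes, where the priority of a code transition is the largest priority along it. An \emph{$A$-component} is a nonempty set of states, reachable by codes, that is closed and strongly connected under the codes in $A$. Every nonempty reachable set closed under $A$ contains an $A$-component. Each state of an $A$-component lies on a cycle that uses exactly the $A$-transitions of the component. Hence the largest priority of these transitions is even if and only if $A$ is winning.

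For $y\in\{0,\dots,k\}^r$, let $A_y=\{[i,p]\mid p\le2y_i+1\}$. This set is not winning. We show by induction on $\sum_iy_i$ that every $A_y$-component $P$ satisfies
\[
|P|\ \ge\ \frac{(\sum_iy_i)!}{\prod_iy_i!}.
\]
The case $y=0$ is trivial. For each $i$ with $y_i>0$, the set $A_y^i=A_y\setminus\{[i,2y_i+1]\}$ is winning. Choose an $A_y^i$-component $P_i\subseteq P$. If $P_i$ and $P_j$ shared a state for $i\ne j$, their cycles would combine into a cycle with even largest priority whose set of codes is $A^i_y\cup A^j_y=A_y$. This is impossible, so the $P_i$ are disjoint. Each $P_i$ contains an $A_{y'}$-component, where $y'$ is $y$ with its $i$-th entry reduced by one. The recurrence for multinomial coefficients completes the induction.

For $y=(k,\dots,k)$ we obtain at least $(rk)!/(k!)^r\ge(r!)^k$ states. Finally, descending from this $y$ to $0$ gives $2rk+1$ nested components, whose sets of codes decrease and are alternately not winning and winning. Their largest priorities weakly decrease and alternate in parity, so they are distinct.
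\end{proof}

\end{document}
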